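\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\afcn}{\dot{\chi}_\pi}
\DeclareMathOperator{\hist}{h}

\title{\MakeUppercase{A Short Proof that Ladders have Unbounded Anagram-Free Chromatic Number}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Bazargani, Carmi, Dujmović, and Morin that $2\times n$ grids, and hence graphs of pathwidth $2$, have unbounded anagram-free chromatic number. The proof also gives an explicit lower bound of $\Omega(\sqrt{\log\log n/\log\log\log n})$ colours.
\end{abstract}

\section{Introduction}

A non-empty string is \emph{anagramish} if it has the form $xy$, where $y$ is a rearrangement of $x$. A vertex colouring of a graph $G$ is \emph{anagram-free} if reading the colours along a path of $G$ never produces an anagramish string. The \emph{anagram-free chromatic number} $\afcn(G)$ is the least number of colours in such a colouring.

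The subject begins with a 1961 question of Erdős \cite{erdos}, which in this language asks whether four colours suffice for every path. Evdokimov \cite{evdokimov} achieved $25$ colours, Pleasants \cite{pleasants} five, and Keränen \cite{keranen} four. The parameter was introduced for general graphs by Kamčev, Łuczak, and Sudakov \cite{kls} and by Wilson and Wood \cite{ww}, and both papers show that it is unbounded on trees.

On trees of pathwidth $p$, however, it is at most $4p+1$ \cite{ww}. Carmi, Dujmović, and Morin \cite{cdm} showed that it is unbounded on graphs of pathwidth $3$ and asked about the $2\times n$ grid, or \emph{ladder}, $G_n$, which has pathwidth $2$ for $n\ge2$. Wilson \cite[Section~7.1]{wilson} conjectured that $\afcn(G_n)$ tends to infinity, and Bazargani, Carmi, Dujmović, and Morin \cite{bcdm} proved this. Their proof, the only earlier one we know of, gives no rate of growth. We reprove their theorem in the following explicit form.

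\begin{thm}\label{main}
  For all positive integers $c$ and $n>2^{(3c)^{6c^2}}$, the ladder $G_n$ has no anagram-free vertex $c$-colouring. In particular, $\afcn$ is unbounded on graphs of pathwidth $2$.
\end{thm}

Our plan comes from \cite{bcdm}: find a substring that is nearly anagramish, then correct the error by choosing a suitable route through the ladder. Two changes make this plan short to carry out. First, we lay dominoes on the ladder like bricks in a wall, so that a path can skip any set of non-consecutive dominoes. Correcting the error then just means deleting letters. Second, we measure the error in each letter relative to the number of occurrences of that letter. Rare letters then need no special treatment, and the argument applies to arbitrary strings.

Section~\ref{balance} states a key lemma that finds a nearly anagramish substring, and shows how to correct such a substring. Section~\ref{ladder} deduces Theorem~\ref{main}, and Section~\ref{key_proof} proves the key lemma. Section~\ref{reflections} compares the argument with earlier work.

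\section{Balance in Strings}
\label{balance}

Let $w$ be a string over a finite alphabet $\Sigma$; not every letter of $\Sigma$ has to occur in $w$. A \emph{substring} of $w$ consists of consecutive entries of $w$. We write $|w|$ for the length of $w$ and $\hist_a(w)$ for the number of occurrences of the letter $a$ in $w$. If $w=xy$ with $|x|=|y|\ge1$, then $x$ and $y$ are the \emph{halves} of $w$, and we set $\tau_a(w):=|\hist_a(x)-\hist_a(y)|$. Such a string $w$ is \emph{$q$-balanced} if
\[
   \tau_a(w)\le \hist_a(w)/q \qquad\text{for every $a\in\Sigma$.}
\]

\begin{lem}\label{key}
  Let $k$ and $q$ be positive integers and let $m_k:=\prod_{j=2}^{k}(1+2jq^2)$. Every string of length $2^{m_k}$ over an alphabet $\Sigma$ of size $k$ has a $q$-balanced substring.
\end{lem}

We prove Lemma~\ref{key} in Section~\ref{key_proof}. It is useful because the surplus letters of a balanced string can be removed without ever removing two neighbours.

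\begin{lem}\label{delete}
  Every $6k$-balanced string $w$ over an alphabet of size $k$ can be made anagramish by deleting a set of positions, no two of which are consecutive.
\end{lem}

\begin{proof}
  Process the letters $a$ in non-decreasing order of $\tau_a:=\tau_a(w)$. For each $a$, mark $\tau_a$ occurrences of $a$, one at a time, in the half of $w$ that has more of them, always avoiding marked positions and their neighbours. This is possible: before each choice, fewer than $k\tau_a$ positions are marked, so fewer than $3k\tau_a$ positions are forbidden, whereas the half in question has at least $\hist_a(w)/2\ge 3k\tau_a$ occurrences of $a$.

  Delete the marked positions. Each letter now occurs equally often in what remains of the two halves. Since one of the first two positions survives, the resulting string is non-empty, and so it is anagramish.
\end{proof}

\section{Proof of Theorem~\ref{main}}
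\label{ladder}

The ladder $G_n$ consists of two paths $u_0,\ldots,u_{n-1}$ and $v_0,\ldots,v_{n-1}$ together with the edges $u_iv_i$. For $1\le i\le n-1$, define the \emph{domino}
\[
  D_i:=\begin{cases}
     (u_{i-1},u_i) & \text{if $i$ is odd,}\\
     (v_{i-1},v_i) & \text{if $i$ is even.}
  \end{cases}
\]
See Figure~\ref{dominoes}. The dominoes are vertex-disjoint edges, and the last vertex of $D_i$ is adjacent to the first vertex of $D_j$ whenever $j-i\in\{1,2\}$. Therefore
\begin{equation}\label{route}
  \text{$D_{i_1}D_{i_2}\cdots D_{i_t}$ is a path in $G_n$ if $i_{j+1}-i_j\in\{1,2\}$ for all $1\le j<t$.}
\end{equation}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=1.1]
    \foreach \i in {1,3,5,7}{
      \fill[black!15,rounded corners] (\i-1.2,0.8) rectangle (\i+0.2,1.2);
      \node at (\i-0.5,1.45) {$D_{\i}$};
    }
    \foreach \i in {2,4,6}{
      \fill[black!15,rounded corners] (\i-1.2,-0.2) rectangle (\i+0.2,0.2);
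      \node at (\i-0.5,-0.45) {$D_{\i}$};
    }
    \draw (0,0)--(7,0) (0,1)--(7,1);
    \foreach \i in {0,...,7}{
      \draw (\i,0)--(\i,1);
      \fill (\i,0) circle (2.2pt);
      \fill (\i,1) circle (2.2pt);
    }
    \draw[line width=2pt] (0,1)--(1,1)--(1,0)--(4,0)--(4,1)--(7,1);
  \end{tikzpicture}
  \caption{The dominoes of $G_8$ and the path $D_1D_2D_4D_5D_7$, which skips $D_3$ and $D_6$.}
  \label{dominoes}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{main}]
  Given a $c$-colouring of $G_n$, let $s_i$ be the ordered pair of colours on $D_i$. Then $s:=s_1,\ldots,s_{n-1}$ is a string over an alphabet of size $k:=c^2$. For $q:=6k$ we have $m_k\le(73k^3)^k\le(3c)^{6c^2}$, so $|s|\ge 2^{m_k}$, and $s$ has a $6k$-balanced substring by Lemma~\ref{key}.

  Applying Lemma~\ref{delete} to this substring gives an anagramish string $s_{i_1},\ldots,s_{i_{2r}}$ with $i_{j+1}-i_j\in\{1,2\}$ for all $1\le j<2r$. By \eqref{route}, $D_{i_1}\cdots D_{i_{2r}}$ is a path. Its first $r$ dominoes and its last $r$ dominoes carry the same multiset of colour pairs, and hence the same multiset of colours. Thus the colouring is not anagram-free.
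\end{proof}

\section{Proof of Lemma~\ref{key}}
\label{key_proof}

The idea is to keep halving the string, each time decreasing the product of the letter frequencies, until some letter disappears.

\begin{proof}[Proof of Lemma~\ref{key}]
  Fix $q$ and use induction on $k$. If $k=1$, then $m_1=1$ and the string has the form $aa$, which is $q$-balanced. For $k\ge2$, put $m:=m_{k-1}$ and $t:=2kq^2m$, so that $m_k=m+t$. Suppose that some string $s$ of length $2^{m+t}$ over $\Sigma$ has no $q$-balanced substring. For each non-empty substring $w$ of $s$, let
  \[
     p(w):=\prod_{a\in\Sigma}\frac{\hist_a(w)}{|w|}\in[0,1] .
  \]
  If $w$ has halves $x$ and $y$ then, for each $a\in\Sigma$,
  \[
     \frac{\hist_a(x)}{|x|}\cdot\frac{\hist_a(y)}{|y|}
       =\frac{\hist_a(w)^2-\tau_a(w)^2}{|w|^2} .
  \]
  Since $w$ is not $q$-balanced, $\tau_a(w)>\hist_a(w)/q$ for at least one $a$. Multiplying over all $a\in\Sigma$ therefore gives
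  \[
     p(x)\,p(y)\le(1-1/q^2)\,p(w)^2 ,
  \]
  so some $z\in\{x,y\}$ has $p(z)\le(1-1/q^2)^{1/2}\,p(w)$.

  Start with $s$ and pass to such a half $t$ times. We reach a substring $w$ of length $2^m$ with
  \[
     p(w)\le(1-1/q^2)^{kq^2m}\le e^{-km}<2^{-km}=|w|^{-k} .
  \]
  If all $k$ letters occurred in $w$, then $p(w)$ would be at least $|w|^{-k}$. Hence $w$ is a string of length $2^{m_{k-1}}$ over an alphabet of size $k-1$. By induction it has a $q$-balanced substring, a contradiction.
\end{proof}

\section{Reflections}
\label{reflections}

The proof in \cite{bcdm} bounds the total error $\sum_a\tau_a(w)$ by a small multiple of $|w|$. To correct such an error, it needs every letter to recur with bounded gaps. It arranges this through two applications of a non-constructive minimal-alphabet lemma, which cut the ladder into blocks of varying length separated by identically coloured connectors. One zig-zag block is then cancelled against two straight blocks, and the changes of row inside the connectors are accounted for separately. Here, relative error removes the need for bounded gaps, and observation \eqref{route} replaces the blocks, the connectors, and the accounting.

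Repeated halving, passing to a smaller alphabet, and greedily choosing non-consecutive positions all appear in some form in \cite{bcdm}. The potential $p$, which replaces the weighted binary tree analysis in that paper, is a multiplicative variant of the standard energy increment argument. For strings, additive versions of that argument give the regularity lemma of Axenovich, Person, and Puzynina \cite{app} and the local repetition lemma of Feige, Koren, and Tennenholtz \cite{fkt}. A product suits our purpose because it responds to a relative imbalance in any letter, however rare.

Theorem~\ref{main} says that $c:=\afcn(G_n)$ satisfies $\log_2\log_2 n\le 6c^2\log_2(3c)$ for $n\ge 2$, and so
\[
   \afcn(G_n)\in\Omega\left(\sqrt{\frac{\log\log n}{\log\log\log n}}\right) .
\]
In the other direction, the folklore colouring that gives the middle column two colours of its own and recurses on both sides shows that $\afcn(G_n)\in O(\log n)$. We do not know the true order of growth.

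\end{document}
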